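# Crossing null fluids in extended Palatini gravity: breakdown before the Cauchy horizon without mass inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spherical black holes crossed by an ingoing and an outgoing null fluid in quadratic Palatini gravity, and in Eddington-inspired Born-Infeld gravity with the corresponding sign of the coupling. The known Vaidya-type solutions contain a single flux. We find the exact relation between the physical and auxiliary metrics for two fluxes and a Maxwell field, and prove two results about the full nonlinear equations. First, if a power-law tail falls into a charged black hole and meets an outgoing flux, however weak, no regular solution reaches the Cauchy horizon in the region where the fluxes cross. Wherever the solution exists at late times, the mass function of the auxiliary metric approaches its unperturbed value as fast as the tail decays. Second, two neutral pulses of fixed energies cannot cross regularly if they are thin enough, so their collision has no thin-shell limit through regular solutions.

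## I. Introduction

In General Relativity (GR), radiation that enters a charged black hole at late advanced time $v$ is blueshifted without bound near the Cauchy horizon. Poisson and Israel [1] showed that the mass function grows exponentially with $v$ when this radiation is crossed by an outgoing flux. The horizon survives as a null boundary but becomes singular [2]. This phenomenon, mass inflation, has been established rigorously for a scalar field [3,4]. Its simplest model is the collision of two thin null shells, which obeys the Dray-'t Hooft-Redmount (DTR) relation [5].

Martinez-Asencio, Olmo and Rubiera-Garcia [6] began the study of radiating black holes in quadratic Palatini gravity. For one neutral ingoing flux they obtained

$$
ds^2=-\Big(1-\frac{2m(v)}{r}-\frac{4l_P^2\,m'(v)}{r^2}\Big)dv^2+2\,dv\,dr+r^2d\Omega^2 ,\tag{1}
$$

where $l_P$ is the Planck length. They left open the problem of two fluxes, and with it the fate of mass inflation and of the DTR relation. Charge was added to (1) in [7], still with one flux.

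The closest work on counter-streaming is that of Avelino [8] in Eddington-inspired Born-Infeld gravity [9]. Using numerical integration and scaling solutions in the homogeneous approximation, where all fields depend on one coordinate, he found that mass inflation is absent below a certain accretion rate. That approximation does not describe a decaying tail. In other theories, recent work gives conditional criteria for mass inflation in metric $f(R)$ gravity [10] and examines null shells in quasi-topological gravity [11].

Here we address both questions raised in [6], without homogeneity and without expanding in $l_P$. Theorem 1 shows that the Poisson-Israel picture fails in two ways: the crossing region does not reach the Cauchy horizon, and its mass function does not inflate at late times. Theorem 2 shows that colliding pulses have no regular thin-shell limit. The main new ingredient is a gap between two effective pressures, which gives a momentum balance with definite signs.

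We use the description of two null fluids as one anisotropic fluid [12] and the Einstein-frame form of Palatini theories [13]. Deriving breakdown from integral inequalities is an idea of Sideris in gas dynamics [14], and the concentration of a Chaplygin gas [15] is a flat-space analogue of the effect found here. Bounding a space-time volume through the wave equation for the radius is familiar from work on black hole interiors in GR, notably that of Dafermos.

Section II recalls the two theories. Section III solves their algebraic equations for two fluxes and reduces the remaining equations in spherical symmetry. Section IV proves the theorems, and Section V discusses their scope.

## II. Palatini theories

We set $8\pi G=c=1$ and $\epsilon=2l_P^2>0$. The quadratic (Q) and Born-Infeld (BI) actions are

$$
S_{\rm Q}=\frac12\int d^4x\sqrt{-g}\,\big[\mathcal R+l_P^2(a\mathcal R^2+\mathcal R_{\mu\nu}\mathcal R^{\mu\nu})\big],
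$$

$$
S_{\rm BI}=-\frac1\epsilon\int d^4x\Big[\sqrt{-\det(g_{\mu\nu}-\epsilon\mathcal R_{\mu\nu})}-\sqrt{-g}\Big].
$$

Here $\mathcal R_{\mu\nu}$ is the symmetric Ricci tensor of an independent torsion-free connection. Matter couples to $g$ only.

In both theories the connection is the Levi-Civita connection of an auxiliary metric $h$. For traceless matter, the field equations of [6,9] can be written as

$$
h=N\,\Sigma^{-1}g,\qquad N=\sqrt{\det\Sigma},\qquad 
G^\mu{}_\nu(h)=\frac{\epsilon T^\mu{}_\nu-\varphi\,\delta^\mu_\nu}{\epsilon N}.\tag{2}
$$

The index of $G$ is raised with $h$ and that of $T$ with $g$. In the quadratic theory the trace equation gives $\mathcal R=0$, so $a$ drops out and $\Sigma^\mu{}_\nu=\delta^\mu_\nu+\epsilon\mathcal R^\mu{}_\nu$. The matrix $\Sigma$ and the scalar $\varphi$ satisfy

$$
\begin{aligned}
\text{Q:}&\quad \Sigma^2-\Sigma=\epsilon T+\varphi I,\qquad \varphi=\tfrac14{\rm tr}(\Sigma-I)^2,\qquad {\rm tr}\,\Sigma=4,\\
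\text{BI:}&\quad \Sigma=I+\epsilon T,\qquad \varphi=1-N .
\end{aligned}\tag{3}
$$

We call a spherically symmetric solution *regular* if $g$ and $\Sigma$ are smooth and the eigenvalues of $\Sigma$ are positive. They equal one in vacuum, and $h$ degenerates if one of them vanishes. We place no other restriction on the root of (3).

## III. Field equations for two null fluids

### A. Determination of $\Sigma$

Write $g=g_2+r^2d\Omega^2$ with $g_2=-2e^\psi du\,dv$, where $u$ and $v$ increase to the future. Two separately conserved neutral null fluids have stress-energy tensor

$$
\frac{L_{\rm in}(v)\,dv^2+L_{\rm out}(u)\,du^2}{r^2},
$$

with smooth nonnegative luminosities. A Maxwell field of constant charge $q$ adds $(q^2/r^4)\,{\rm diag}(-1,-1,1,1)$ to $T^\mu{}_\nu$.

Where both luminosities are positive, define

$$
dU=\sqrt{L_{\rm out}}\,du,\quad dV=\sqrt{L_{\rm in}}\,dv,\quad t=\tfrac12(U+V),\quad x=\tfrac12(V-U).
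$$

We call the lines of constant $x$ *comoving curves*. In these coordinates

$$
g_2=\frac{2\epsilon}{s r^2}(-dt^2+dx^2),\qquad \epsilon T={\rm diag}(-E-s,\,-E+s,\,E,\,E),
$$

where $E=\epsilon q^2/r^4$ and $s=\epsilon e^{-\psi}\sqrt{L_{\rm in}L_{\rm out}}/r^2>0$.

By (3), $\Sigma$ commutes with $T$ and has trace four. It is therefore of the form ${\rm diag}(\sigma_0,\sigma_1,\sigma_2,\sigma_2)$, with

$$
\sigma_0=1-z-\delta,\qquad \sigma_1=1-z+\delta,\qquad \sigma_2=1+z .
$$

Put $S=\sqrt{\sigma_0\sigma_1}$, so that $N=\sigma_2S$. Substitution in (3) gives

$$
\begin{aligned}
\text{Q:}&\quad z=E+\tfrac12\delta^2,\qquad s=(1-2z)\delta,\qquad E+\varphi=z+z^2,\\
\text{BI:}&\quad z=E,\qquad s=\delta .
\end{aligned}\tag{4}
$$

The auxiliary metric is $h=h_2+R^2d\Omega^2$, where

$$
R^2=Sr^2,\qquad 
h_2=\frac{1-z^2}{S}\,g_2-b\,(L_{\rm in}dv^2+L_{\rm out}du^2),\qquad 
b=\frac{\epsilon\sigma_2}{R^2}\,\frac{\delta}{s}.\tag{5}
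$$

The ratio $\delta/s$ equals $1/(1-2z)$ in Q and $1$ in BI, so (5) extends to points where a flux vanishes. For $q=0$ and $L_{\rm out}=0$ it reduces to the relation between $g$ and $h$ found in [6]. In the coordinates $(t,x)$,

$$
h_2=-\alpha^2dt^2+\beta^2dx^2,\qquad 
\alpha^2=\frac{2\epsilon\sigma_2\sigma_1}{sR^2},\qquad 
\beta^2=\frac{2\epsilon\sigma_2\sigma_0}{sR^2}.\tag{6}
$$

We also have $E=\nu S^2$, where $\nu(R)=\epsilon q^2/R^4$.

### B. The effective fluid

Equation (2) becomes $G^\mu{}_\nu(h)={\rm diag}(-\rho,p,p_\perp,p_\perp)$, with

$$
\rho=\frac{s+E+\varphi}{\epsilon N},\qquad p=\frac{s-E-\varphi}{\epsilon N},\qquad p_\perp=\frac{E-\varphi}{\epsilon N}.
$$

We will need the combinations

$$
\mu=\frac{\rho-p}{2},\qquad 
P=\frac{p\alpha+\rho\beta}{\alpha-\beta}=\frac{s}{\delta}\,\frac{1-z+S}{\epsilon N}-\mu .\tag{7}
$$

The last equality uses $(\alpha+\beta)/(\alpha-\beta)=(1-z+S)/\delta$. As Eq. (12) will show, $p$ measures the momentum crossing a comoving curve, while $P$ measures the momentum crossing a light ray of $g$.

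Let $\mu_0(R)$ be the value of $\mu$ at $\delta=0$. In both theories $\epsilon\mu_0=E_0/(1-E_0)$, where $E_0\in[0,1)$ solves $E_0=\nu(1-E_0)^2$.

**Lemma 1.** *For a regular solution, the following hold wherever $s>0$ and $\nu\le1/4$.*

*(a) $\alpha>\beta$ and $\alpha R\ge2\sqrt\epsilon$.*

*(b) $-\tfrac12\le\epsilon p\le c_1<c_2\le\epsilon P$, where $(c_1,c_2)=(\tfrac13,\tfrac9{25})$ in Q and $(1,\tfrac75)$ in BI.*

*(c) $\rho\ge0$, $|p_\perp|\le\mu$ and $\mu\ge\mu_0(R)$.*

*(d) If $q=0$, then $R^2\mu\,\alpha\beta\le2$.*

*Proof.* In both theories $0\le z<1$, $S\le1-z$ and $\varphi\ge0$. In Q, Eq. (4) gives

$$
(1-2\nu)S^2=1-4z+z^2,\tag{8}
$$

so $z<2-\sqrt3$. Hence $0<s\le\delta$ in both theories, and $\sigma_1=\sigma_0+2\delta>2s$. Part (a) follows from (6).

For (b) in BI, we have

$$
\epsilon p=1-\frac{\sigma_0+2E}{N},\qquad \epsilon P=1+\frac{1-2\nu S}{1+E}.
$$

The bounds follow from $\sigma_0\le S\le 1$ and $E=\nu S^2$.

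For (b) in Q, Eqs. (7) and (8) give

$$
\epsilon P=\frac{1-2z+(1-2\nu)S}{1+z}\ge\frac{1-2z}{1+z}>\frac{\sqrt3-1}{2}>\frac9{25}.
$$

Put $\zeta=z+\delta=1-\sigma_0\in(0,1)$. The time component of (3) gives $\epsilon Np=\sigma_0\zeta-2E$, so $\epsilon p\ge-2\nu S\ge-1/2$. If $\delta\le z$, then $\epsilon Np=s-z-z^2\le0$. If $\delta>z$, then

$$
\sigma_1\sigma_2^2=1+\zeta+z(2\zeta-3z)+z^2(\zeta-2z)\ge1+\zeta ,
$$

and so $\epsilon p\le\zeta\sqrt{(1-\zeta)/(1+\zeta)}$. This is at most $1/3$, because $9\zeta^2(1-\zeta)\le\min(9\zeta/4,\,4/3)\le1+\zeta$.

The first two claims of (c) follow from $E,\varphi\ge0$. For the third, fix $\nu$. In Q, $S$ decreases with $z$ by (8), so both $\delta^2=2(z-\nu S^2)$ and $\epsilon\mu=z/S$ increase with $z$. In BI, both $\delta^2=(1-\nu S^2)^2-S^2$ and $\epsilon\mu=1/S-1$ decrease with $S$. In either case $\mu$ is smallest at $\delta=0$.

For (d), note that $R^2\mu\alpha\beta=2\varphi/s$ when $q=0$. In Q we have $s-\varphi=\sigma_0\zeta>0$, and in BI we have $\varphi=1-\sqrt{1-s^2}\le s$. ∎

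By (a), the light rays of $g$ are causal curves of $h$. The gap $c_1<c_2$ has no counterpart in GR, where $p$ is unbounded.

### C. Spherical space-time

Define the mass function $M$ by

$$
F=h^{ab}R_{,a}R_{,b}=1-\frac{2M}{R}.
$$

For the solution (1), $M=m(v)$. The standard spherical reduction of the Einstein tensor [1] reads

$$
\nabla_a\nabla_bR=\frac{M}{R^2}h_{ab}-\frac R2\big(G_{ab}-h_{ab}G^c{}_c\big),\qquad p_\perp=\frac{\Box R}{R}-K .
$$

Latin indices and derivatives refer to $h_2$, and $K$ is its Gaussian curvature.

We write these equations in a null coframe, $h_2=-\theta^+\theta^-$. Its area form is ${\rm vol}=\tfrac12\theta^-\wedge\theta^+$, and its connection form satisfies $d\theta^\pm=\mp\omega\wedge\theta^\pm$ and $d\omega=K\,{\rm vol}$. The comoving choice is

$$
\theta^\pm=\alpha\,dt\pm\beta\,dx,\qquad \omega=\frac{\alpha_{,x}}{\beta}dt+\frac{\beta_{,t}}{\alpha}dx .
$$

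In this coframe, define momentum forms $\Pi^\pm$ and functions $y^\pm$ by

$$
\Pi^\pm=p\alpha\,dt\mp\rho\beta\,dx,\qquad dR=-\tfrac12(y^-\theta^++y^+\theta^-).
$$

Then $F=-y^+y^-$, and a sphere is trapped for $h$ when $y^\pm>0$. Under a boost with parameter $\eta$, objects with superscript $\pm$ are multiplied by $e^{\pm\eta}$ and $\omega\to\omega-d\eta$. Let $D=d\pm\omega\wedge$ act on such objects. In any coframe, the field equations and the Bianchi identity give

$$
Dy^\pm=\frac{M}{R^2}\theta^\pm+\frac R2\Pi^\pm,\tag{9}
$$

$$
D(R^2\Pi^\pm)=\mp2Rp_\perp y^\pm\,{\rm vol},\qquad K=\frac{2M}{R^3}-\mu-p_\perp .\tag{10}
$$

Since $\Pi^-\wedge\theta^+=-2\mu\,{\rm vol}$, Eq. (9) implies

$$
d(y^-\theta^+)=\Big(\frac{2M}{R^2}-R\mu\Big){\rm vol},\qquad d(Ry^-\theta^+)=(1-R^2\mu)\,{\rm vol}.\tag{11}
$$

Let $X$ be a future tangent to a comoving curve. Using $\partial_v\propto\partial_t+\partial_x$, $\partial_u\propto\partial_t-\partial_x$ and Lemma 1, we find

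$$
\begin{gathered}
\Pi^\pm(X)=p\,\theta^\pm(X),\qquad \Pi^+(\partial_u)=P\,\theta^+(\partial_u),\qquad \Pi^-(\partial_v)=P\,\theta^-(\partial_v),\\
\Pi^+(\partial_v)\le\frac{c_1}{\epsilon}\theta^+(\partial_v),\qquad \Pi^-(\partial_u)\le\frac{c_1}{\epsilon}\theta^-(\partial_u).
\end{gathered}\tag{12}
$$

Finally, differentiating $2M=R(1+y^+y^-)$ gives

$$
dM=-\tfrac12R^2p\,dR\quad\text{along comoving curves.}\tag{13}
$$

### D. A single flux

Where $L_{\rm out}=0$ we have $\delta=0$, and the two theories share the auxiliary metric found in [6,7]:

$$
h_2=-F\,dv^2+2\,dv\,dR,\qquad M=m(v)-\frac12\int_R^\infty\mu_0(R')R'^2dR',\qquad m'=\tfrac12L_{\rm in}.\tag{14}
$$

This fixes the normalization of $v$. In the coframe $\theta^+=dv$, $\theta^-=F\,dv-2\,dR$, we have

$$
y^+=1,\qquad y^-=-F,\qquad \Pi^+=-\mu_0\,dv,\qquad \omega=-\kappa\,dv,\qquad \kappa=-\tfrac12\partial_RF .\tag{15}
$$

Along an outgoing light ray of $g$, Eq. (5) gives $\theta^-=bL_{\rm in}dv$. Together with (9) and (12), this yields

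$$
2\frac{dR}{dv}=F-bL_{\rm in},\qquad \frac{dF}{dv}=-\kappa F-\Big(\frac{M}{R^2}+\frac{RP}{2}\Big)bL_{\rm in}.\tag{16}
$$

Here $b$ and $P$ take their values at $\delta=0$, which are positive continuous functions of $R$ for $\nu\le1/4$.

## IV. Interaction of the two fluxes

### A. Momentum balance

Suppose that the outgoing flux starts at $u=0$, so that (14) holds for $u\le0$, and set $U(0)=0$. Let $\gamma_\xi$ be the comoving curve issuing from $(u,v)=(0,\xi)$. Its equation is

$$
V(v)=V(\xi)+U(u),
$$

and we call $\xi$ the *label* of its points. Given a point $(u_*,v_*)$ with label at least $v_0$, consider the compact region

$$
\mathcal A=\{0\le u\le u_*,\ \ v\le v_*,\ \ \xi\ge v_0\}.
$$

We assume $L_{\rm in}>0$ on $[v_0,v_*]$ and $L_{\rm out}>0$ on $(0,u_*]$. The curves $\gamma_\xi$, $v_0\le\xi\le v_*$, foliate $\mathcal A$. They run from its *base* $u=0$ to its *top*, which lies on $u=u_*$ and $v=v_*$. As $\xi$ increases, the upper endpoint moves along $\partial_v$ and then along $-\partial_u$.

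Fix $(R_0,M_0)$ with $\nu(R_0)<1/4$, and put $W=(c_1+c_2)R_0^2/2\epsilon$. For small $d>0$, on the box

$$
\mathcal B=\{|R-R_0|\le d,\ |M-M_0|\le d\}
$$

we have $\nu\le1/4$ and $c_1R^2/\epsilon+c\le W\le c_2R^2/\epsilon-c$ for some $c>0$. Define

$$
\varpi^\pm=W\theta^\pm-R^2\Pi^\pm,\qquad\text{so that}\qquad D\varpi^\pm=\pm2Rp_\perp y^\pm\,{\rm vol}.\tag{17}
$$

When $(R,M)\in\mathcal B$, Eq. (12) and Lemma 1(b) give

$$
\varpi^\pm(X)\ge c\,\theta^\pm(X),\qquad 
\varpi^+(Z)\ge c\,|\theta^+(Z)|,\qquad \varpi^-(Z)\le0,\tag{18}
$$

for both $Z=\partial_v$ and $Z=-\partial_u$. These signs are the reason for choosing $W$ inside the gap.

We take the coframe (15) on the base and transport it parallel along each $\gamma_\xi$. Define

$$
J^\pm(\xi)=\int_{\gamma_\xi\cap\mathcal A}\varpi^\pm .
$$

Write $\tau^\pm(\xi)\,d\xi$ for the restriction of $\varpi^\pm$ to the top, and $\chi(\xi)\,d\xi$ for the integral of $\mu\,{\rm vol}$ between $\gamma_\xi$ and $\gamma_{\xi+d\xi}$. Let $\bar F(\xi)=F(0,\xi)$. By (18), $J^\pm\ge0$ and $\tau^+\ge0\ge\tau^-$.

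**Lemma 2.** *Let a regular solution on $\mathcal A$ satisfy $(R,M)\in\mathcal B$ and $\int_{\mathcal A}(1+\mu)\,{\rm vol}\le Y$. Suppose $\kappa\ge\kappa_0$ on the base, where $\kappa_0$ may have either sign. Then, with $C$ depending only on $\mathcal B,Y,\epsilon,q$,*

$$
J^+(\xi)+\int_\xi^{v_*}e^{-\kappa_0(\xi'-\xi)}\tau^+d\xi'\le C\int_\xi^{v_*}e^{-\kappa_0(\xi'-\xi)}(1+\chi)\,d\xi',\tag{19}
$$

$$
J^-(\xi)\le Ce^{-\kappa_0(\xi-v_0)}J^-(v_0)+C\int_{v_0}^{\xi}e^{-\kappa_0(\xi-\xi')}\big(L_{\rm in}+|\bar F|\chi\big)d\xi' .\tag{20}
$$

*Moreover, at every point of $\gamma_\xi\cap\mathcal A$,*

$$
|y^+|\le1+CJ^+,\qquad |y^-|\le|\bar F|+CJ^-,\tag{21}
$$

$$
|R-R(0,\xi)|+|M-M(0,\xi)|\le C\big(|\bar F|J^++J^-+J^+J^-\big),\tag{22}
$$

$$
U^2\le CJ^+J^- .\tag{23}
$$

*Proof.* Along $\gamma_\xi$ the connection form vanishes, so (9) and (12) give $dy^\pm=(M/R^2+Rp/2)\theta^\pm$. The coefficient is bounded, and $\int\theta^\pm\le J^\pm/c$ by (18). This proves (21). Integrating $dR=-\tfrac12(y^-\theta^++y^+\theta^-)$ and (13) then gives (22).

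The $h$-proper time along $\gamma_\xi$ is $\int\alpha\,dU$, which is at least $2\sqrt\epsilon\,U/(R_0+d)$ by Lemma 1(a). It also equals $\int\sqrt{\theta^+\theta^-}$, which is at most $\sqrt{J^+J^-}/c$ by the Cauchy-Schwarz inequality. This proves (23).

Now use $(u,\xi)$ as coordinates, with $X$ the $u$-derivative at fixed $\xi$. Then $\omega=-k\,d\xi$, with $k=\kappa$ on the base. Define $\hat\chi$ like $\chi$, with $1+\mu$ in place of $\mu$. Since $|K|\le C(1+\mu)$, integrating $d\omega=K\,{\rm vol}$ along $\gamma_\xi$ gives $k\ge\kappa_0-C\hat\chi$.

Stokes' theorem between neighbouring curves, together with (17), gives

$$
\frac{dJ^\pm}{d\xi}=\tau^\pm-\varpi^\pm(\partial_v)\big|_{u=0}\pm\int_{\gamma_\xi}\Big[k\,\varpi^\pm(X)+2Rp_\perp y^\pm\,{\rm vol}(\partial_\xi,X)\Big]du .
$$

By Section III D, $|\varpi^+(\partial_v)|\le C$ and $|\varpi^-(\partial_v)|\le CL_{\rm in}$ on the base. Using $|p_\perp|\le\mu$, $\chi\le\hat\chi$ and (21), we obtain

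$$
\frac{dJ^+}{d\xi}\ge\tau^++(\kappa_0-C\hat\chi)J^+-C(1+\chi),
$$

$$
\frac{dJ^-}{d\xi}\le-(\kappa_0-C\hat\chi)J^-+C\big(L_{\rm in}+|\bar F|\chi\big).
$$

Integrate the first inequality backwards from $J^+(v_*)=0$ and the second forwards from $v_0$. Since $\int\hat\chi\,d\xi\le Y$, the terms in $\hat\chi$ change the integrating factors by at most $e^{CY}$. This gives (19) and (20). ∎

### B. The Cauchy horizon

We now take the setting of Poisson and Israel, with the following assumptions.

1. For $v\ge v_1>0$, the influx satisfies $A^{-1}v^{-n}\le L_{\rm in}\le Av^{-n}$, with $A\ge1$ and $n>1$. This includes Price tails [16].
2. The limit $F_\infty(R)$ of the function $F$ in (14), as $v\to\infty$, is negative on an interval $(R_-,R_+)$ and has a simple zero at $R_-$. Moreover $\nu(R_-)<1/4$, that is, $R_-^4>8l_P^2q^2$.
3. The outflux vanishes for $u\le0$ and is positive for the values $u>0$ under consideration. It starts inside the black hole: $F<0$ and $R_-<R<R_+$ at $(0,v_1)$.

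Assumption 2 holds for any fixed subextremal mass and nonzero charge when $l_P$ is small enough. The Cauchy horizon of the single-flux solution lies at $v=\infty$.

By a *development* we mean a regular solution on a relatively open set $\mathcal Q\subset[0,\infty)\times[v_1,\infty)$ which continues (14) across $u=0$, and such that $(u,v)\in\mathcal Q$ implies $[0,u]\times[v_1,v]\subset\mathcal Q$. Globally hyperbolic evolutions of data on the rays $u=0$ and $v=v_1$ have domains of this form.

**Theorem 1.** *Under assumptions 1–3, in either theory, there is a constant $C_*$ depending only on the single-flux solution and the ray $u=0$ with the following property. For every development there is a $v_2$ such that all $(u,v)\in\mathcal Q$ with $v\ge v_2$ satisfy*

$$
\int_0^u\sqrt{L_{\rm out}}\,du'\le C_*v^{-n/2},\tag{24}
$$

$$
|M(u,v)-M(0,v)|+|R(u,v)-R(0,v)|\le C_*v^{-n}.\tag{25}
$$

*In particular, no outgoing ray with $u>0$ extends to $v=\infty$ in $\mathcal Q$. Also, $R\to R_-$ and $M\to R_-/2$ uniformly in $\mathcal Q$ as $v\to\infty$.*

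*Proof.* **Step 1: the ray $u=0$.** While $F<0$ we have $M>0$, and also $F_\infty\le F<0$ because $m$ increases. By (16), $R$ then decreases but stays above $R_-$, and $dF/dv\le-\kappa F$. Hence $F$ stays negative for all $v$. The limit of $R$ must be a zero of $F_\infty$, so

$$
R\to R_-,\qquad M\to R_-/2,\qquad \kappa\to\kappa_-=-\tfrac12F_\infty'(R_-)>0 .
$$

The second equation in (16) is therefore a damped linear equation with a source of order $v^{-n}$. It follows that

$$
|F|+|dR/dv|+|dM/dv|\le Cv^{-n}\qquad\text{on }u=0 .\tag{26}
$$

**Step 2: a volume bound.** Centre the box $\mathcal B$ at $(R_-,R_-/2)$, where $2M/R^2-R\mu_0=-2\kappa_-$. For small $d$, Lemma 1(c) gives, on $\mathcal B$,

$$
M>0,\qquad \frac{2M}{R^2}-R\mu\le-\kappa_--R(\mu-\mu_0)\le-c'(1+\mu),\tag{27}
$$

with $c'>0$.

Suppose that $(R,M)\in\mathcal B$ on a region $\mathcal A\subset\mathcal Q$, and that $y^->0$ on $\gamma_{v_0}\cap\mathcal A$. By (9) and (12), $Dy^+(\partial_u)\ge0$ and $Dy^-(\partial_v)\ge0$. Integrating the first inequality from the base and the second from $\gamma_{v_0}$ shows that $y^\pm>0$ on $\mathcal A$. Thus $0\le y^-\theta^+\le-2\,dR$ along future causal curves.

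The boundary of $\mathcal A$ consists of two such curves from $(0,v_0)$ to $(u_*,v_*)$. The integral of $y^-\theta^+$ along each of them lies in $[0,4d]$. By (11) and (27),

$$
\int_{\mathcal A}(1+\mu)\,{\rm vol}\le4d/c' .
$$

Lemma 2 therefore applies, with constants independent of $\mathcal A$ and of the development.

**Step 3: the solution stays in the box.** Put $\kappa_0=\kappa_-/2$. Take $v_0\ge\max(v_1,2n/\kappa_0)$ so large that, on $u=0$ and for $v\ge v_0$, we have $\kappa\ge\kappa_0$ and $(R,M)$ lies within $d/4$ of the centre of $\mathcal B$. The lower bound on $v_0$ ensures that

$$
e^{-\kappa_0(\xi-\xi')/2}\,\xi'^{-n}\le\xi^{-n}\qquad(v_0\le\xi'\le\xi).
$$

If $(0,v_0)\notin\mathcal Q$, then $v$ is bounded on $\mathcal Q$ and there is nothing to prove. Otherwise choose $u_2>0$ so small that the part of $\gamma_{v_0}$ with $u\le u_2$ lies in $\mathcal Q$ and satisfies $y^->0$ and $\int|\varpi^-|\le v_0^{-n}$.

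Let $(u_*,v_*)\in\mathcal Q$ have $u_*\le u_2$ and label at least $v_0$. If $(R,M)\in\mathcal B$ on the corresponding region $\mathcal A$, then (19), (20) and (26) give

$$
J^+(\xi)\le C,\qquad J^-(\xi)\le C\xi^{-n}.
$$

By (22) and (23), on $\gamma_\xi\cap\mathcal A$ we then have

$$
|R-R(0,\xi)|+|M-M(0,\xi)|\le C_1\xi^{-n},\qquad U\le C_1\xi^{-n/2}.\tag{28}
$$

The constant $C_1$ does not depend on $v_0$, so we may assume that $v_0$ was chosen with $C_1v_0^{-n}\le d/4$. Then $(R,M)$ in fact lies within $d/2$ of the centre.

Now increase the upper limit of $u$ continuously from $0$ to $u_*$, keeping $v_*$ fixed. By the improvement just found, $(R,M)$ never reaches the boundary of $\mathcal B$. Hence (28) holds at every point of $\mathcal Q$ with $u\le u_2$ and label at least $v_0$.

**Step 4: conclusion.** Fix $\Lambda>2^{n/2}A^{1/2}C_1$. For large $v$, define $u'$ by $U(u')=V(v)-V(v-\Lambda)$, so that $(u',v)$ has label $v-\Lambda$. By assumption 1,

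$$
\Lambda A^{-1/2}v^{-n/2}\le U(u')\le\Lambda A^{1/2}(v-\Lambda)^{-n/2}.\tag{29}
$$

Choose $v_2$ so that $u'\le u_2$ and $v-\Lambda\ge\max(v_0,v/2)$ whenever $v\ge v_2$.

If $(u',v)$ were in $\mathcal Q$, then (28) would give $U(u')\le2^{n/2}C_1v^{-n/2}$, contradicting the lower bound in (29). So every $(u,v)\in\mathcal Q$ has $u<u'$, and the upper bound in (29) gives (24). Such a point has its label in $(v-\Lambda,v]$, so (28) and (26) give (25). ∎

Equations (24) and (25) are the main result. In GR the same configuration has rays with $u>0$ that reach $v=\infty$, and the mass along them grows like $v^{-n}e^{\kappa_-v}$ [1,2]. Here each such ray ends by the advanced time $\max\{v_2,(C_*/U(u))^{2/n}\}$, and the exponential factor is absent from (25).

### C. Collision of thin pulses

Let $q=0$. Take smooth profiles $\ell_{\rm in},\ell_{\rm out}$ that are positive on $(0,1)$ and zero elsewhere, and set

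$$
L_{\rm in}=\frac1w\,\ell_{\rm in}\Big(\frac vw\Big),\qquad L_{\rm out}=\frac1w\,\ell_{\rm out}\Big(\frac uw\Big).\tag{30}
$$

The energies of these pulses do not depend on their width $w$. Their fronts meet at $u=v=0$, on a sphere of radius $R_0$ in a Schwarzschild geometry of mass $M_0$, with $F_0=1-2M_0/R_0\ne0$. For $u\le0$ the solution is (14). For $v\le0$ it is the outgoing counterpart, $h_2=-F\,du^2-2\,{\rm sgn}(F_0)\,du\,dR$, which fixes the normalization of $u$. The limit $w\to0$ is the DTR collision.

**Theorem 2.** *In either theory, for any such $R_0$, $M_0$ and profiles, there is $w_0>0$ such that no regular solution with these data exists on $0\le u,v\le w$ when $w<w_0$.*

*Proof.* Suppose that a regular solution exists, with $w\le1$, and set $V(0)=0$. For $0\le\lambda\le\lambda_0$, with $\lambda_0\le1$ small, define $u_*,v_*<w$ by

$$
U(u_*)=V(v_*)=\lambda\sqrt w .
$$

By (30), $\int_0^{v_*}L_{\rm in}dv+\int_0^{u_*}L_{\rm out}du\le\mathcal E$, where $\mathcal E$ is independent of $w$ and tends to zero with $\lambda_0$.

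The curve $\gamma_0$ divides $[0,u_*]\times[0,v_*]$ into a region $\mathcal A$ with $v_0=0$ and its mirror image $\mathcal A'$. Although $L_{\rm in}(0)=0$, Lemma 2 applies to $\mathcal A$ by letting $v_0\downarrow0$. Indeed, the curves $\gamma_\xi$ are monotone and converge uniformly to $\gamma_0$, so the line integrals and parallel transports converge.

The lemma also applies to $\mathcal A'$ after exchanging $u\leftrightarrow v$ and $+\leftrightarrow-$, since its proof uses only the moduli of $y^\pm$ on the base. Along $\gamma_0$ the coframes of the two regions differ by a constant boost, with factor $|F_0|^{\pm1}$.

Centre $\mathcal B$ at $(R_0,M_0)$. Assume for the moment that, in both regions,

$$
(R,M)\in\mathcal B,\qquad \int(1+\mu)\,{\rm vol}\le1 .\tag{31}
$$

Then $\kappa$ and $F$ are bounded on the bases. The constants below are independent of $w$ and $\lambda_0$.

Lemma 1(d) says that $R^2\mu\,{\rm vol}\le dU\wedge dV$, so $\int\chi\,d\xi\le Cw$. Equation (19) then gives

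$$
J^+(\xi)\le Cw,\qquad \int\tau^+d\xi\le Cw .
$$

The same estimate in $\mathcal A'$ gives $J^-(0)\le Cw$, and (20) yields $J^-(\xi)\le C(w+\mathcal E)$. By (22), together with (14) and (16) on the base,

$$
|R-R_0|+|M-M_0|\le C(w+\mathcal E)\qquad\text{on }\mathcal A .
$$

By (21), $y^-$ is bounded. By (18), the integral of $|\theta^+|$ over the boundary of $\mathcal A$ is at most $Cw$. The second identity in (11) therefore gives $\int_{\mathcal A}(1+\mu)\,{\rm vol}\le Cw$. The same bounds hold in $\mathcal A'$.

Fix $\lambda_0$ small and then take $w$ small. The bounds just obtained strictly improve (31), so by continuity in $\lambda$ they hold up to $\lambda=\lambda_0$. Applying (23) at the endpoint of $\gamma_0$ gives

$$
\lambda_0^2\,w\le CJ^+(0)J^-(0)\le Cw^2 ,
$$

which is false for small $w$. ∎

## V. Conclusions and perspectives

We have extended the single-flux analysis of [6,7] to two crossing fluxes, in the quadratic Palatini theory and in its Born-Infeld counterpart. Inside a charged black hole, any outflux prevents the regular solution from reaching the Cauchy horizon in the crossing region, and the late-time perturbation of the mass decays like the tail. For neutral pulses, it was noted in [6] that a delta-function profile makes the metric (1) singular. Theorem 2 shows that smoothing the profiles does not rescue the collision. Each pulse alone is a regular solution for every width, but the pair is not once the width is small.

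Both theorems are a priori statements about all regular solutions, and they neither use nor supply an existence theorem. They also do not assume hyperbolicity. This matters in the quadratic theory, where for $q=0$ the pressure $p$ vanishes at both ends of the range $0<\delta<\sqrt3-1$, so a real sound speed cannot be taken for granted.

The results have several limits. The constants depend on $l_P$, and Theorem 1 allows a long earlier period of GR-like growth. Such growth is itself restricted by (13) and Lemma 1(b): for $\nu\le1/4$, the quantity $M+c_1R^3/6\epsilon$ cannot increase along a comoving curve in the trapped region. The mass we control is that of the auxiliary metric, whose curvature is the one in the action. The Misner-Sharp mass of $g$ contains derivatives of $\Sigma$ and has not been estimated. We have also not treated the opposite sign of the coupling, or an outflux that extends to the event horizon.

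The main remaining question is the nature of the boundary at which regularity is lost. The matrix $\Sigma$ may degenerate there, or derivatives may blow up as in a shock. Deciding between these is necessary before any conclusion can be drawn about strong cosmic censorship in these theories.

## References

[1] E. Poisson and W. Israel, Phys. Rev. D **41**, 1796 (1990).

[2] A. Ori, Phys. Rev. Lett. **67**, 789 (1991).

[3] M. Dafermos, Commun. Pure Appl. Math. **58**, 445 (2005), arXiv:gr-qc/0307013.

[4] O. Gautam, arXiv:2412.17927.

[5] T. Dray and G. 't Hooft, Commun. Math. Phys. **99**, 613 (1985); I. H. Redmount, Prog. Theor. Phys. **73**, 1401 (1985).

[6] J. Martinez-Asencio, G. J. Olmo and D. Rubiera-Garcia, *Black hole formation from a null fluid in extended Palatini gravity*, arXiv:1209.3371.

[7] F. S. N. Lobo, J. Martinez-Asencio, G. J. Olmo and D. Rubiera-Garcia, Phys. Lett. B **731**, 163 (2014), arXiv:1311.5712; arXiv:1403.0105.

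[8] P. P. Avelino, arXiv:1511.03223; arXiv:1602.08261.

[9] M. Bañados and P. G. Ferreira, Phys. Rev. Lett. **105**, 011101 (2010).

[10] F. S. N. Lobo, M. Muñoz-Palma and F. Tello-Ortiz, arXiv:2609.27889.

[11] V. P. Frolov and A. Zelnikov, arXiv:2601.01861; F. Di Filippo, D. Kubizňák and A. Srinivasan, arXiv:2604.27980; P. Bueno, P. A. Cano, R. A. Hennigar, Á. J. Murcia and A. Vicente-Cano, arXiv:2610.18977.

[12] P. S. Letelier, Phys. Rev. D **22**, 807 (1980).

[13] T. Delsate and J. Steinhoff, Phys. Rev. Lett. **109**, 021101 (2012); V. I. Afonso, G. J. Olmo and D. Rubiera-Garcia, arXiv:1801.10406.

[14] T. C. Sideris, Commun. Math. Phys. **101**, 475 (1985).

[15] Y. Brenier, J. Math. Fluid Mech. **7**, S326 (2005).

[16] R. H. Price, Phys. Rev. D **5**, 2419 (1972).
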